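\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\greenf}{\mathfrak{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\title{Meromorphic continuation of Feynman amplitudes on manifolds\\ by Euler's identity and deletion of edges.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang and Zhang proved that spectrally regularized Feynman amplitudes on a Riemannian manifold continue meromorphically, with linear poles indexed by the divergent subgraphs. We give a short proof of their theorem. Repeated integration by parts along an Euler vector field makes one propagator in each term so regular that its edge can be deleted, and an induction on the number of edges concludes. No heat kernels, Hepp sectors, spanning trees or blow-ups are needed. The only input on a closed manifold is Seeley's description of a single complex power. The proof applies equally to holomorphic families of classical pseudodifferential operators, and it locates the possible poles in the whole parameter space.
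\end{abstract}

\tableofcontents

\section{Introduction.}

\paragraph{Zeta regularization.}
Let $P$ be a nonnegative Schr\"odinger operator on a closed manifold of dimension $d$. Its Green function is singular on the diagonal, whereas the kernel $\greenf^s$ of $P^{-s}$ is continuous for $\re s>d/2$. Zeta regularization consists in computing with $\greenf^s$ in this range and continuing the result in $s$. For the trace of $P^{-s}$ the continuation follows from the work of Seeley~\cite{Seeley}.

\paragraph{Renormalization in quantum field theory.}
Perturbative field theory requires products of Green functions, one for each edge of a graph. Following Speer~\cite{Speer}, one gives every edge $e$ its own exponent $s_e$ and seeks a continuation to the point where all $s_e=1$. Dang and Zhang~\cite{DZ} obtained this continuation on smooth closed manifolds and built a renormalization scheme on it. The difficulty is that many overlapping subgraphs may diverge at once. They separate the divergences by ordering the heat times of the edges and resolving the singularities in each of the resulting sectors. Our purpose is to show that no separation is necessary.

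\paragraph{The method on an example.}
Consider the massless triangle in $\R^d$,
$$T=|x_1-x_2|^{2s_1-d}\,|x_1-x_3|^{2s_2-d}\,|x_2-x_3|^{2s_3-d},\qquad L=2(s_1+s_2+s_3)-d .$$
When the $\re s_e$ are large, Euler's identity for homogeneous functions reads
$$L\,T=\partial_{x_2}\cdot\big((x_2-x_1)T\big)+\partial_{x_3}\cdot\big((x_3-x_1)T\big).$$
After $2q$ iterations, $L(L+1)\cdots(L+2q-1)\,T$ is a sum of derivatives of the functions $(x_2-x_1)^\alpha(x_3-x_1)^\beta T$ with $|\alpha|+|\beta|=2q$. In each term one of the two monomials has degree at least $q$, say the first. For $q$ large, $(x_2-x_1)^\alpha|x_1-x_2|^{2s_1-d}$ has as many derivatives as we wish in any prescribed right half-plane. It can therefore multiply the continuation of the product of the other two factors, which belongs to a graph with fewer edges.

On a manifold, Euler's identity holds up to error terms. These gain one degree of regularity, just as the main terms do, so the argument is unchanged.

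\section{Main results.}

\subsection{Feynman amplitudes.}

As in~\cite{DZ}, we consider two settings, both of dimension $d\geqslant1$.
\begin{itemize}
\item[(A)] $(M,g)$ is a smooth closed connected Riemannian manifold and $P=-\Delta_g+V$, with $V\geqslant0$ smooth. The operator $P^{-s}$ is defined spectrally and is zero on $\ker P$. Its kernel with respect to the Riemannian volume is $\greenf^s(x,y)$.
\item[(B)] $M=\R^d$, the metric $g$ is constant and $P=-\Delta_g+m^2$ with $m\geqslant0$. In orthonormal coordinates, $\greenf^s(x,y)$ is the inverse Fourier transform of $(|\xi|^2+m^2)^{-s}$ at $x-y$. For $m=0$ it is defined for $\re s<d/2$ and then by meromorphic continuation.
\end{itemize}

Let $G$ be a finite graph with vertices $1,\dots,n$ and edge set $E$. Multiple edges are allowed, and the ends of an edge $e$ are written $e^-,e^+$. We identify a subgraph with its set of edges $H\subset E$. Its first Betti number is
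\begin{equation}\label{e:betti}
b_1(H)=|H|-n+c(H),
\end{equation}
where $c(H)$ counts the components of the graph with edge set $H$ on all $n$ vertices. A nonempty subgraph $H$ is \textbf{divergent} if $2|H|-d\,b_1(H)\leqslant0$.

\subsection{Continuation in several variables.}

Put $\Omega_r=\{s\in\C^E:\re s_e>r\text{ for all }e\}$ and $s_0=(1,\dots,1)$.

\begin{defi}[Regularized amplitude]
For $s\in\Omega_d$, the amplitude of $G$ is the continuous function
\begin{equation}\label{e:amplitude}
\boxed{t_G(s)=\prod_{e\in E}\greenf^{s_e}(x_{e^-},x_{e^+})}
\end{equation}
on $M^n$. (If $m=0$, one avoids the poles of the factors.) It defines a distribution by integration against $\varphi\in C_c^\infty(M^n)$ with the product volume.
\end{defi}

The following is the main theorem of~\cite{DZ}, numbered 2.1 and 5.3 in the arXiv version.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{thm}[Dang--Zhang]\label{t:main}
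In settings (A) and (B), and for every graph $G$, the amplitude $t_G(s)$ continues to $\C^E$ as a meromorphic family of distributions on $M^n$ with linear poles. The family
$$\prod_{H\subset E\ \mathrm{divergent}}\Big(\sum_{e\in H}s_e-|H|\Big)\ t_G(s)$$
is holomorphic near $s_0$. In the single case $M=\R^2$, $m=0$, the additional factor $\prod_{e\in E}(s_e-1)$ must be included.
\end{thm}
\end{minipage}}
\medskip

\begin{remark}
The last sentence corrects the statement in the arXiv version of~\cite{DZ}. For $m=0$,
$$\greenf^s(x,y)=\frac{\Gamma(d/2-s)}{4^s\pi^{d/2}\,\Gamma(s)}\,|x-y|^{2s-d}.$$
When $d=2$, the graph with one edge thus has a pole at $s=1$, although it has no divergent subgraph.
\end{remark}

We deduce Theorem~\ref{t:main} from a more precise statement. Write
$$L_H(s)=2\sum_{e\in H}s_e-d\,b_1(H),\qquad (L)_k=L(L+1)\cdots(L+k-1),\qquad (L)_0=1 .$$
A \textbf{chain} is a collection, possibly empty, of nonempty subgraphs that is totally ordered by inclusion.

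\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{thm}\label{t:general}
Let $M$ be as in (A) or (B). In~\eqref{e:amplitude}, replace each factor by the kernel of a holomorphic family of classical pseudodifferential operators of order $-2s_e$ (Definition~\ref{d:family}), which may depend on $e$. For every real $r\leqslant d$ there is $k\in\N$ such that, on $\Omega_d$,
\begin{equation}\label{e:poles}
t_G(s)=\sum_{\cC\ \mathrm{chain}}\ \frac{h_\cC(s)}{\prod_{H\in\cC}\big(L_H(s)\big)_k},
\end{equation}
where each $h_\cC$ is a holomorphic family on $\Omega_r$ of distributions of order at most $k$ on $M^n$.
\end{thm}
\end{minipage}}
\medskip

Formula~\eqref{e:poles} also recovers the nested simple poles that appear at the end of the proof in~\cite{DZ}. The extension to holomorphic families is proposed there as a further problem. The renormalization maps of~\cite[Section 6]{DZ} are an application of Theorem~\ref{t:main}, and we do not repeat their construction.

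\paragraph{Related works.}
On flat space the continuation is due to Speer~\cite{Speer}. For smooth metrics, the only earlier proof of Theorem~\ref{t:main} known to us is that of~\cite{DZ}. It combines an induction on diagonals, heat kernel expansions with remainders, Hepp sectors, Kruskal's spanning trees, the jets of the distance function and a blow-up in each sector. Related results in the analytic category rely on resolution of singularities~\cite{Dang} or on wonderful compactifications~\cite{WY}.

The use of Euler's identity is not new. The closest works are those of D\"utsch, Fredenhagen, Keller and Rejzner~\cite{DFKR}, who iterate it to write a regularized amplitude as a sum of derivatives, and of G\'er\'e, Hack and Pinamonti~\cite{GHP}, who use an approximate version on curved spacetimes. Lemma~\ref{l:euler} is a pseudodifferential form of this idea. In those works the identity removes the overall divergence, while subdivergences are treated by the Epstein--Glaser recursion or a forest formula. What we add is the deletion argument of Proposition~\ref{p:delete}, through which the same identity also disposes of the subdivergences.

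Three other arguments are similar in spirit. Nilsson and Passare~\cite{NP} and Panzer~\cite{Panzer} replace sectors by partial integrations in parametric integrals built from polynomials. Maisonobe~\cite{Maisonobe} and Bath~\cite{Bath} use iterated Euler operators and an induction to find Bernstein--Sato relations for hyperplane arrangements. Higson~\cite{Higson}, following an idea of Guillemin, continues spectral zeta functions by an identity that lowers the order one step at a time.

\section{Preliminaries.}

This section concerns a single propagator, and its contents are standard.

\subsection{Meromorphic families of distributions.}

A family of distributions $h(s)$ is \emph{holomorphic} if $\langle h(s),\varphi\rangle$ is holomorphic for every test function $\varphi$. It is \emph{meromorphic with linear poles} if, locally in $s$, it is a holomorphic family divided by a product of real affine functions. For example, let $f(s,x)$ be continuous in $(s,x)$ and holomorphic in $s$. Then $\partial_x^\beta f$ is a holomorphic family of distributions of order at most $|\beta|$.

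\subsection{Holomorphic families of kernels.}

Let $U\subset\R^d$ be open, not necessarily connected, and let $p\in\N=\{0,1,\dots\}$. In the rest of this section $s$ is one complex variable.

\begin{defi}\label{d:kernels}
A \emph{symbol of weight $p$} is a smooth function $a(s,x,\xi)$ on $\C\times U\times\R^d$, holomorphic in $s$, with the following property. There are functions $a_l(s,x,\xi)$, $l\geqslant p$, smooth for $\xi\neq0$ and positively homogeneous of degree $-2s-l$ in $\xi$, such that
\begin{equation}\label{e:symbol}
\Big|\partial_x^\alpha\partial_\xi^\beta\Big(a-\sum_{p\leqslant l<N}a_l\Big)\Big|\leqslant C_{\alpha\beta N}\,|\xi|^{-2\re s-N-|\beta|}\qquad(|\xi|\geqslant1)
\end{equation}
for all $\alpha,\beta$ and $N\geqslant p$, locally uniformly in $(s,x)$. We denote by $\cK^p$ the vector space of families of distributions on $U\times U$ of the form
\begin{equation}\label{e:kernel}
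u(s,x,y)=\int_{\R^d}e^{i(x-y)\cdot\xi}\,a(s,x,\xi)\,d\xi+R(s,x,y),
\end{equation}
where $a$ has weight $p$, and $R$ is smooth on $\C\times U\times U$ and holomorphic in $s$. Thus $\cK^{p+1}\subset\cK^p$.
\end{defi}

\begin{defi}\label{d:family}
A family $u(s,x,y)$, $s\in\C$, on $M\times M$ is the kernel of a \emph{holomorphic family of classical pseudodifferential operators of order $-2s$} if two conditions hold. Off the diagonal, $u$ is smooth and holomorphic in $s$. In every chart, $u(s,x,y)\sqrt{\det g(y)}$ belongs to $\cK^0$. On $\R^d$ we only use the identity chart.
\end{defi}

The second condition passes to a finite disjoint union of charts with disjoint images. Indeed, one uses on each piece its own symbol. When $x$ and $y$ lie in different pieces, both $u$ and the oscillatory integral in~\eqref{e:kernel} are smooth and holomorphic in $s$.

\begin{thm}[Seeley]\label{t:seeley}
In setting (A), $\greenf^s$ is the kernel of a holomorphic family of classical pseudodifferential operators of order $-2s$.
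\end{thm}

This is proved in~\cite{Seeley}; see also~\cite[\S11]{Shubin}, and~\cite[\S1]{Ponge} for this formulation. If $\ker P\neq0$, one writes $P^{-s}=(P+\Pi)^{-s}-\Pi$, where the orthogonal projector $\Pi$ onto $\ker P$ is smoothing. Setting (B) is checked directly in the appendix.

\subsection{Three rules for one edge.}

\begin{lemm}\label{l:rules}
Let $u\in\cK^p$, $k\in\N$ and $1\leqslant\mu\leqslant d$.
\begin{itemize}
\item[(a)] For $2\re s+p>d+k$, the derivatives of $u$ of order at most $k$ in $(x,y)$ are continuous in $(s,x,y)$ and holomorphic in $s$.
\item[(b)] $(x^\mu-y^\mu)\,u\in\cK^{p+1}$ and $(\partial_{x^\mu}+\partial_{y^\mu})\,u\in\cK^p$.
\item[(c)] $(y-x)\cdot\partial_yu-(2s+p-d)\,u\in\cK^{p+1}$.
\end{itemize}
\end{lemm}

\begin{proof}
All these operations preserve the class of remainders $R$, so we may take $R=0$. For (a), differentiate under the integral and use~\eqref{e:symbol} with $N=p$. The two kernels in (b) have symbols $i\partial_{\xi_\mu}a$ and $\partial_{x^\mu}a$. For (c), note that
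$$(y-x)\cdot\partial_y\,e^{i(x-y)\cdot\xi}=\xi\cdot\partial_\xi\, e^{i(x-y)\cdot\xi}.$$
After an integration by parts, the kernel in (c) has symbol $-(\xi\cdot\partial_\xi+2s+p)a$. This has weight $p+1$, because $\xi\cdot\partial_\xi+2s+p$ annihilates the leading term $a_p$.
\end{proof}

\section{Reduction to a functional equation.}

\subsection{Weighted amplitudes in one chart.}

\begin{defi}\label{d:weighted}
Fix an open set $U\subset\R^d$. For $H\subset E$ and $p\in\N$, let $\cA^p(H)$ be the complex vector space of functions on $\Omega_d\times U^n$ spanned by the products
\begin{equation}\label{e:product}
T=\prod_{e\in H}u_e(s_e,x_{e^-},x_{e^+}),\qquad u_e\in\cK^{p_e},\quad p_e\in\N,\quad\sum_{e\in H}p_e=p .
\end{equation}
In particular $\cA^0(\emptyset)=\C$.
\end{defi}

By Lemma~\ref{l:rules}(a), every factor is $C^1$ in the space variables when $s\in\Omega_d$. So~\eqref{e:product} is an ordinary product, and it may be differentiated once by the Leibniz rule.

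\begin{lemm}\label{l:chart}
The amplitude of Theorem~\ref{t:general} is a finite sum of terms $\theta\,T$, where $T\in\cA^0(E)$ in some chart $U$, and $\theta\in C^\infty(M^n)$ is supported in $U^n$ and independent of $s$.
\end{lemm}

\begin{proof}
For $M=\R^d$ take $U=M$. Otherwise, given $(x_1,\dots,x_n)\in M^n$, choose disjoint coordinate balls around the distinct points among the $x_v$, and map them to disjoint balls of $\R^d$. Their union is a chart $U$ with $(x_1,\dots,x_n)\in U^n$. By compactness, $M^n$ has a finite partition of unity subordinate to such sets $U^n$. Apply Definition~\ref{d:family} and absorb the powers of $\det g$ into $\theta$.
\end{proof}

\subsection{Euler's identity for a graph.}

From now on $\partial^\gamma$ denotes a derivative in the variables $(x_1,\dots,x_n)\in U^n$.

\begin{lemm}\label{l:euler}
Let $H\neq\emptyset$ and $T\in\cA^p(H)$. There are $T_\gamma\in\cA^{p+1}(H)$ such that
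\begin{equation}\label{e:euler}
\boxed{\big(L_H(s)+p\big)\,T=\sum_{|\gamma|\leqslant1}\partial^\gamma T_\gamma .}
\end{equation}
\end{lemm}

\begin{proof}
We may assume that $T$ is a product~\eqref{e:product}. Choose a root in each of the $c(H)$ components of $H$, and let $\rho(v)$ be the root of the component containing the vertex $v$. Put
$$w_v=x_v-x_{\rho(v)},\qquad X=\sum_{v=1}^n w_v\cdot\partial_{x_v}.$$
Each vertex that is not a root contributes $d$ to the divergence of $X$. Hence, by~\eqref{e:betti},
$$\dive X=d\,(n-c(H))=d\,|H|-d\,b_1(H).$$
The vector $w_v$ is a sum of differences $\pm(x_{e^-}-x_{e^+})$ along a path in $H$. Lemma~\ref{l:rules}(b) therefore gives
\begin{equation}\label{e:raise}
w_v^\mu\,\cA^p(H)\subset\cA^{p+1}(H).
\end{equation}

The two ends of an edge $e\in H$ have the same root, so $w_{e^+}=w_{e^-}+(x_{e^+}-x_{e^-})$. By the chain rule,
$$X\big[u_e(s_e,x_{e^-},x_{e^+})\big]=\Big[w_{e^-}\cdot(\partial_x+\partial_y)u_e+(y-x)\cdot\partial_yu_e\Big]_{(x,y)=(x_{e^-},\,x_{e^+})}.$$
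Multiply this by the other factors of $T$. The first term then lies in $\cA^{p+1}(H)$, by Lemma~\ref{l:rules}(b) and~\eqref{e:raise}. The second equals $(2s_e+p_e-d)\,T$ modulo $\cA^{p+1}(H)$, by Lemma~\ref{l:rules}(c). Summing over $e\in H$, we obtain
$$\sum_{v=1}^n\partial_{x_v}\cdot(w_vT)=XT+(\dive X)\,T\equiv\big(L_H(s)+p\big)\,T\pmod{\cA^{p+1}(H)}.$$
Since $w_v^\mu T\in\cA^{p+1}(H)$ by~\eqref{e:raise}, this is~\eqref{e:euler}.
\end{proof}

\section{Deletion of edges and pole decomposition.}

\subsection{The induction.}

Fix $U$ and $r\leqslant d$. For $H\subset E$ and $k\in\N$, let $\cM^k(H)$ be the span of the families of distributions on $U^n$, indexed by $s\in\Omega_d$, of the form
\begin{equation}\label{e:model}
\frac{\partial^\beta f(s,x)}{\prod_{F\in\cC}\big(L_F(s)\big)_k}.
\end{equation}
Here $|\beta|\leqslant k$, the chain $\cC$ consists of subgraphs of $H$, and $f$ is continuous on the \textbf{larger set} $\Omega_r\times U^n$ and holomorphic in $s$. The denominators do not vanish on $\Omega_d$, since $b_1(F)\leqslant|F|$. The space $\cM^k(H)$ increases with $k$, because extra linear factors can be absorbed into $f$.

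\begin{prop}\label{p:delete}
For every $H\subset E$ there is an integer $k$, depending only on $|H|$, $d$ and $r$, such that $\cA^0(H)\subset\cM^k(H)$.
\end{prop}

\begin{proof}
We argue by induction on $|H|$. For $H=\emptyset$ take $k=0$. Let $H\neq\emptyset$, and let $k$ work for all the subgraphs $H\setminus\{e\}$, $e\in H$. Choose an integer $q\geqslant1$ with $2r+q>d+k$, and put $N=q|H|$.

Let $T\in\cA^0(H)$. Applying Lemma~\ref{l:euler} successively for $p=0,\dots,N-1$, we get an identity of distributions, valid for $s\in\Omega_d$:
\begin{equation}\label{e:iterated}
\big(L_H(s)\big)_N\,T=\sum_{|\gamma|\leqslant N}\partial^\gamma T_\gamma,\qquad T_\gamma\in\cA^N(H).
\end{equation}

In a product~\eqref{e:product} of total weight $N=q|H|$, some edge $e$ has $p_e\geqslant q$. Write that product as $u\,T'$, where $u=u_e(s_e,x_{e^-},x_{e^+})$. By the induction hypothesis,
$$T'\in\cA^0(H\setminus\{e\})\subset\cM^k(H\setminus\{e\}).$$
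By Lemma~\ref{l:rules}(a) and the choice of $q$, the derivatives $\partial^\alpha u$ with $|\alpha|\leqslant k$ are continuous on $\Omega_r\times U^n$ and holomorphic in $s$. An identity between distributions of order at most $k$ may be multiplied by a $C^k$ function, and for $|\beta|\leqslant k$ we have
$$u\,\partial^\beta f=\sum_{\alpha\leqslant\beta}(-1)^{|\alpha|}\binom{\beta}{\alpha}\,\partial^{\beta-\alpha}\big(f\,\partial^\alpha u\big).$$
Hence $u\,T'\in\cM^k(H\setminus\{e\})$ as well.

Thus every $T_\gamma$ lies in $\sum_{e\in H}\cM^k(H\setminus\{e\})$. Now divide~\eqref{e:iterated} by $(L_H(s))_N$. The derivatives $\partial^\gamma$ raise the order by at most $N$, and the new denominator adds $H$ at the top of a chain of proper subgraphs of $H$. Therefore $T\in\cM^{k+N}(H)$.
\end{proof}

\subsection{Proof of the main results.}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Apply Proposition~\ref{p:delete} with $H=E$ to each term $\theta\,T$ of Lemma~\ref{l:chart}. Each resulting numerator $\theta\,\partial^\beta f$ is a holomorphic family on $\Omega_r$ of distributions of order at most $k$ on $M^n$. Collecting the terms with the same chain gives~\eqref{e:poles}.
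\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:general} applies to $t_G$ in setting (A) by Theorem~\ref{t:seeley}, and in setting (B) with $m>0$ by Lemma~\ref{l:flat}. Formula~\eqref{e:poles} continues $t_G$ meromorphically to $\Omega_r$. By uniqueness of analytic continuation, the continuations for different $r$ agree. Letting $r\to-\infty$, we reach all of $\C^E$, with poles only on the hyperplanes $L_H(s)+p=0$, $p\in\N$.

Now take $r=0$, so that $s_0\in\Omega_r$. At $s_0$, the factor $L_H(s)+p$ takes the value $2|H|-d\,b_1(H)+p$. It can vanish only if $H$ is divergent, and only for one value of $p$. For that value,
$$L_H(s)+p=2\Big(\sum_{e\in H}s_e-|H|\Big).$$
A subgraph occurs at most once in a chain, so the product in Theorem~\ref{t:main} cancels every factor of the denominators in~\eqref{e:poles} that vanishes at $s_0$.

Finally let $m=0$. By Lemma~\ref{l:flat}, the same argument applies to $t_G(s)/\prod_{e}\Gamma(d/2-s_e)$. The function $\Gamma(d/2-s_e)$ is meromorphic on $\C$. At $s_e=1$ it is holomorphic if $d\neq2$, and it has a simple pole if $d=2$. This gives the remaining assertions.
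\end{proof}

\begin{remark}
The integer $k$ produced by the induction is far from optimal; no bound on it is needed for Theorem~\ref{t:main}. Note also that the proof allows self-loops. For one vertex with one loop, $L_E(s)=2s-d$, and pairing with $\varphi=1$ returns the classical fact that $\operatorname{Tr}P^{-s}$ has at most simple poles, at the points $s=(d-p)/2$, $p\in\N$.
\end{remark}

\section{Appendix: the propagators of flat space.}

\begin{lemm}\label{l:flat}
In setting (B), with $U=\R^d$, we have $\greenf^s\in\cK^0$ if $m>0$, and $\greenf^s/\Gamma(d/2-s)\in\cK^0$ if $m=0$.
\end{lemm}

\begin{proof}
If $m>0$, the function $(|\xi|^2+m^2)^{-s}$ is smooth, and for $|\xi|\geqslant2m$ it has the convergent expansion $\sum_{l\geqslant0}\binom{-s}{l}m^{2l}|\xi|^{-2s-2l}$. It is therefore a symbol of weight $0$.

If $m=0$, we use the classical fact that $|\xi|^{-2s}/\Gamma(d/2-s)$ extends to an entire family of distributions on $\R^d$~\cite[Chapter I, \S3.9]{GS}. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near the origin. The product of this family with $1-\chi$ is a symbol of weight $0$. Its product with $\chi$ is an entire family supported in a fixed compact set. The inverse Fourier transform of the latter is smooth and holomorphic in $s$, so it serves as the remainder $R$ in~\eqref{e:kernel}.
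\end{proof}

\end{document}
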